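\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{titlesec}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue}

\setlist{nosep}
\titleformat{\section}{\centering\normalfont\normalsize\scshape}{\thesection.}{0.5em}{}
\titleformat{\subsection}{\centering\normalfont\normalsize}{\thesubsection}{0.6em}{\itshape}
\titleformat{\paragraph}[runin]{\normalfont\normalsize\itshape}{}{0pt}{}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\SB}{S^{B}(t,\Pi)}
\newcommand{\calB}{\mathcal B}
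\newcommand{\calH}{\mathcal H}
\newcommand{\minK}{\min\nolimits_{K}}
\newcommand{\maxK}{\max\nolimits_{K}}

\title{\large\textbf{A Short Proof of the Lone Wolf and Lattice Theorems\\
for Bayesian Matching with Transfers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{li2026} proves three theorems about Bayesian stable outcomes that share a
type profile and an information structure. A firm that is unmatched in one of
them earns zero in all; the set of unmatched agents is generically the same in
all; and when it is the same, the payoffs form a lattice. I derive the three
theorems from one reduction. Record each worker's lowest payoff and each firm's
highest payoff on the firms' common knowledge event. These numbers are stable
payoffs of a complete-information assignment game that does not depend on the
outcome. The summation argument of \citet{ss1971} then replaces separate
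analyses of chains, paths and cycles. A single proof covers both of Li's
hypotheses, additive separability and comonotonicity with posterior
independence, and it yields the same exceptional hyperplanes.

\medskip
\noindent\textsc{Keywords.} Assignment game, Bayesian stability, duality, Lone
Wolf, lattice.

\noindent\textsc{JEL classification.} C78, D82, D83.
\end{abstract}

\section{Introduction}

Why should the structure of the assignment game survive when firms do not know
whom they are hiring? Under complete information, that structure has a short
explanation. Stable payoffs cover the surplus of every worker--firm pair, and
they exactly exhaust the surplus of every matched pair. Adding up the payoffs of
one stable outcome along the matching of another shows that an agent who is
unmatched in one earns zero in both, and that whatever an agent gains between
the two, his partner loses. The first conclusion is the \emph{Lone Wolf}
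property. The second leads to the \emph{lattice} property.

\citet{li2026} establishes versions of both properties when workers have private
types. The outcomes being compared form a \emph{stratum}: they are Bayesian
stable at one type profile under one information structure. The results require
either additively separable worker values, or comonotone values together with
posterior beliefs that are independent across workers. They depart from the
classical results in one respect. A worker who is unemployed in one outcome may
earn a positive information rent in another, so the summation argument cannot be
applied to the payoffs as they stand.

This paper shows that it can be applied to other numbers. Let $K$ be the event
that is common knowledge among firms. Measure a worker by his \emph{lowest}
payoff on $K$ and a firm by its \emph{highest} interim payoff on $K$. Define the
surplus of a pair in the same way, as the worker's lowest value plus the firm's
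highest interim value. Every outcome of the stratum then becomes a stable outcome
of one ordinary assignment game. To verify this, it is enough to test two wage
offers: one that all types of a worker accept, and one that only his most eager
types accept.

The difference between the two sides of the market is now easy to see. The
classical argument says that a lone wolf's number is zero. For a firm the number
is a maximum, so the firm earns zero throughout $K$. For a worker it is a
minimum, so his worst-off type earns zero and the other types keep a rent.

I prove Theorems~1--6 of \citet{li2026} in full, using no outside result. Li's
proofs, the only earlier ones I know, use an induction along an alternating chain
for the firm-side theorem. They use a pinned-wage lemma and an analysis of
oriented paths and their endpoints for the generic theorem. For the lattice
theorem they use a cycle of inequalities, supplemented under comonotonicity by a
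comparison across information cells. Here the conclusions of all these steps are
read off from the fact that one sum of nonnegative terms is zero. The two
hypotheses need separate treatment only in the elementary
Lemma~\ref{lem:employed}.

Section~\ref{sec:model} sets out the model and the hypotheses.
Section~\ref{sec:game} constructs the assignment game, and
Section~\ref{sec:results} draws the three theorems from it.
Section~\ref{sec:conclusion} comments on the reach of the method.
Appendix~\ref{app:proofs} contains every proof.

\paragraph{Related literature.}
The summation argument and the recombination of two stable outcomes are
classical; see \citet{ss1971}, \citet{dg1985} and \citet[Chapter~8]{rs1990}.
Stability with one-sided private information is studied by \citet{lmps2014},
who already use wages that select the most eager types, and
\citet{peralta2025} proves a Lone Wolf theorem in their belief-free framework.
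The Bayesian concept is due to \citet{liu2020} and \citet{chenhu2024}. The use of
assignment duality in this setting also goes back to \citet{liu2020}, who applies
it to expected values to prove Bayesian efficiency; \citet{chenhu2024} extend
the efficiency result to market states. The comparison within a stratum is
credited by Li to \citet{hu2026}, who works without transfers.

The closest work is \citet{li2026}. The theorems, the information rent and the
exceptional hyperplanes are Li's. My two offers are variants of those in Li's
rehiring and opposition lemmas, and the second uses the same averaging inequality
as Li's selection lemma. The check that recombined outcomes are unblocked follows
the proof of Li's Theorem~6. What this paper adds is the assignment game built
from minima and maxima, the bound~\eqref{eq:cheap} that holds across a firm's
information cells, and the derivation of the theorems from these.

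\section{The matching market}\label{sec:model}

\subsection{Outcomes and Bayesian stability}

The model is that of \citet{li2026}. The sets $I$ of workers and $J$ of firms are
finite. Type profiles lie in a finite set $T=\prod_{i\in I}T_i$, and expectations
refer to a prior $\beta$ with full support. A match between $i$ and $j$ is worth
$a_{ij}(s)$ to the worker and $b_{ij}(s)$ to the firm at the profile $s$. Both
values depend on $s_i$ only.

Firm $j$'s information is a partition $\Pi_j$ of $T$, and $\Pi_j(s)$ is the cell
containing $s$. Its \emph{interim value} of worker $i$ is
\[
B_{ij}(s):=\E\bigl[b_{ij}\mid\Pi_j(s)\bigr].
\]
Fix $\Pi=(\Pi_j)_{j\in J}$ and a true profile $t$. Let $K$ be the smallest event
that contains $t$ and is a union of cells of $\Pi_j$ for every $j$. I write
$\minK f$ and $\maxK f$ for the extreme values of a function $f$ on $K$.

An \emph{outcome} $(\mu,p)$ consists of a one-to-one matching $\mu$ of workers
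with firms and a wage $p_i\in\R$ for each employed worker. The partner of agent
$k$ is $\mu(k)$, with $\mu(k)=k$ if $k$ is unmatched. Payoffs are functions on
$T$. They vanish for unmatched agents, and
\[
u_i=a_{ij}+p_i,\qquad v_j=B_{ij}-p_i\qquad\text{if }\mu(i)=j .
\]

An offer of the wage $q$ by firm $j$ attracts worker $i$ on the
\emph{willingness set} $D_{ij}(q):=\{s\in T: a_{ij}(s)+q>u_i(s)\}$. For
$s\in D\subseteq T$, the firm's \emph{re-evaluated payoff} $v_j(s\mid D)$ is
$\E[b_{\mu(j)j}\mid\Pi_j(s)\cap D]-p_{\mu(j)}$ if it is matched and zero if it
is not.

\begin{definition}\label{def:stable}
A pair $(i,j)$ with $\mu(i)\ne j$ \textbf{blocks} $(\mu,p)$ at $s$ with the wage
$q$ if $s\in D:=D_{ij}(q)$ and
\begin{equation}\label{eq:block}
\E\bigl[b_{ij}\mid\Pi_j(s)\cap D\bigr]-q>v_j(s\mid D).
\end{equation}
The \textbf{stratum} $\SB$ is the set of outcomes such that, at every $s\in K$,
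all payoffs are nonnegative and no pair blocks.
\end{definition}

A \emph{join} of two outcomes in $\SB$ is an outcome in $\SB$ that pays, at $t$,
each worker the higher and each firm the lower of their two payoffs. A
\emph{meet} does the reverse. The \emph{lattice property} holds if every two
outcomes in $\SB$ have both. An outcome in $\SB$ is \emph{worker-optimal} if at
$t$ it pays each worker his highest and each firm its lowest payoff over $\SB$,
and \emph{firm-optimal} in the reverse case.

\subsection{Conditions on values and beliefs}

The following assumption is maintained throughout. Its first alternative is the
hypothesis of Li's Theorems~1--3, and its second is that of Li's Theorems~4--6.

\begin{assumption}\label{ass:main}
At least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item \emph{Additive separability.} Worker values have the form
$a_{ij}(s)=g_i(s_i)+h_{ij}$.
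\item \emph{Comonotonicity and posterior independence.} For all $i\in I$, all
distinct $j,\ell\in J$ and all $s,s'\in T$,
\begin{equation}\label{eq:com}
a_{ij}(s)-a_{i\ell}(s)>a_{ij}(s')-a_{i\ell}(s')
\quad\Longrightarrow\quad b_{ij}(s)\ge b_{ij}(s').
\end{equation}
In addition, workers' types are independent conditional on each cell of each
partition $\Pi_j$.
\end{enumerate}
\end{assumption}

The argument needs two facts that the alternatives have in common.

\begin{lemma}[Offers to employed workers]\label{lem:employed}
In any outcome, let $i$ be an employed worker and $j\ne\mu(i)$ a firm.
\begin{enumerate}[label=(\roman*)]
\item If $a_{ij}-u_i$ is strictly larger at $s$ than at $s'$, then
$b_{ij}(s)\ge b_{ij}(s')$.
\item If $s\in D_{ij}(q)$, then $v_j(s\mid D_{ij}(q))=v_j(s)$.
\end{enumerate}
\end{lemma}

\section{An auxiliary assignment game}\label{sec:game}

\subsection{The reduction}

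At the profile $s$, firm $j$ attracts worker $i$ by paying more than
$u_i(s)-a_{ij}(s)$. A \emph{pooling offer} just exceeds the largest of these
thresholds on $K$, and a \emph{cheap offer} just exceeds the smallest. In a stable
outcome neither offer blocks, which gives two bounds on the firm's payoff.

\begin{lemma}[Two offers]\label{lem:offers}
For every outcome in $\SB$, every worker $i$ and every firm $j$,
\begin{align}
v_j(s)&\ge B_{ij}(s)+\minK(a_{ij}-u_i)
&&\text{for all } s\in K,\label{eq:pool}\\
\maxK v_j&\ge\maxK B_{ij}+\maxK(a_{ij}-u_i)
&&\text{if $i$ is employed.}\label{eq:cheap}
\end{align}
\end{lemma}

Under additive separability, $a_{ij}-u_i$ is constant for an employed worker, so
\eqref{eq:cheap} follows from \eqref{eq:pool}. In general the two maxima on the
right of \eqref{eq:cheap} may be attained in different cells of $\Pi_j$. The
bound holds nonetheless, because the most eager types are at least as valuable
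as all other types, whichever cells they lie in.

Now define
\[
\alpha_{ij}:=\minK a_{ij}+\maxK B_{ij},\qquad
w_i:=\minK u_i,\qquad y_j:=\maxK v_j .
\]
The numbers $(w,y)$ depend on the outcome. The matrix $\alpha$ does not.

\begin{proposition}[Reduction]\label{prop:reduction}
For every $(\mu,p)\in\SB$, the numbers $w_i$ and $y_j$ are nonnegative, vanish
for unmatched agents, and satisfy
\[
w_i+y_j\ge\alpha_{ij}\quad\text{for all $i$ and $j$, with equality if }\mu(i)=j .
\]
That is, $(\mu,w,y)$ is a stable outcome of the assignment game with surplus
$\alpha$.
\end{proposition}

\begin{example}
In Example~3 of \citet{li2026}, one uninformed firm faces two workers. Each
values the job at $-1$ or $-3$ and is worth $4$ to the firm in expectation. Both
pairs therefore have surplus $\alpha_{ij}=1$. In the assignment game the workers
are perfect substitutes, so $w_1=w_2=0$ and the firm receives $1$. In the original
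market this says that one worker is hired at the wage $3$. If he values the job
at $-1$, he keeps a rent of $2$.
\end{example}

\subsection{Comparing two outcomes}

Let $(\mu,p)$ and $(\hat\mu,\hat p)$ belong to $\SB$, and mark with a hat every
quantity that refers to the second. Put
\[
d_i:=\hat w_i-w_i\quad(i\in I),\qquad d_j:=y_j-\hat y_j\quad(j\in J).
\]

\begin{lemma}[Comparison]\label{lem:compare}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $i$ and $j$ are partners in either outcome, then $d_i=d_j$. If agent $k$
is unmatched in either outcome, then $d_k=0$.
\item For every worker $i$ employed in both outcomes, $\hat u_i=u_i+d_i$ on $K$.
\item For every firm $j$, $\hat v_j=v_j-d_j$ on $K$.
\end{enumerate}
\end{lemma}

Part (i) is the classical summation, applied to $\alpha$. Substituting it into
the two bounds of Lemma~\ref{lem:offers} gives parts (ii) and (iii), which carry
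the comparison from the extreme payoffs back to every profile in $K$.

\section{The Lone Wolf and lattice properties}\label{sec:results}

\subsection{The payoffs of lone wolves}

The first result comprises Theorems~1 and~4 and Corollary~3 of \citet{li2026}.

\begin{theorem}[Payoff Lone Wolf]\label{thm:payoff}
If a firm is unmatched in one outcome in $\SB$, its payoff is zero on $K$ in all
of them. If worker $i$ is unmatched in one outcome in $\SB$ and works for $j$ in
another, then his wage there is $-\minK a_{ij}$, so that he earns the rent
$a_{ij}(t)-\minK a_{ij}$ at $t$, and firm $j$ has the same payoff on $K$ in the
two outcomes.
\end{theorem}

\subsection{Generic Lone Wolf}

Hold $t$, $\Pi$, $\beta$ and $a$ fixed and let the firm values $b$ vary. Let
$\calB$ be the polyhedral cone of those $b$ that satisfy \eqref{eq:com}. Under
additive separability, $\calB$ is the whole space. Under either alternative,
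Assumption~\ref{ass:main} holds for every $b\in\calB$.

A \emph{path} $c=(k_0,\dots,k_L)$, with $L\ge1$, lists distinct agents taken
alternately from the two sides. If its $r$th link $\{k_{r-1},k_r\}$ joins worker
$i$ and firm $j$, set
\[
\sigma_r:=
\begin{cases}
B_{ij}(t)+\minK a_{ij} & \text{if } i\in\{k_0,k_L\},\\
B_{ij}(t)+a_{ij}(t) & \text{otherwise.}
\end{cases}
\]
Let $H_c$ be the set of $b$ at which
$F_c(b):=\sum_{r=1}^{L}(-1)^{r-1}\sigma_r$ vanishes, and let $\calH$ be the union
of the finitely many sets $H_c$. The number $\sigma_r$ is the interim surplus of
the link, less the worker's rent if he is an endpoint. Thus $\calH$ is exactly
Li's exceptional set, and the next result comprises Li's Theorems~2 and~5.

\begin{theorem}[Generic Lone Wolf]\label{thm:generic}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For $b\in\calB\setminus\calH$, the set of unmatched agents does not vary
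over $\SB$. In particular, an agent unmatched in one outcome earns zero in all.
\item Each $H_c$ is an affine hyperplane that does not contain $\calB$. Hence
$\calH$ meets the linear span of $\calB$ in a closed set that has empty interior
and measure zero in that span.
\end{enumerate}
\end{theorem}

\subsection{The lattice property}

The last result comprises Li's Proposition~7 and Theorems~3 and~6.

\begin{theorem}[Lattice]\label{thm:lattice}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A join and a meet exist for any two outcomes in $\SB$ whose unmatched
agents coincide.
\item Suppose that the set of unmatched agents does not vary over $\SB$, as is
the case for $b\in\calB\setminus\calH$. Then $\SB$ has the lattice property and,
unless it is empty, both a worker-optimal and a firm-optimal outcome.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:compare}(i), both matchings pair the agents with $d_k>0$ among
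themselves. The join and the meet use one outcome on this set and the other
outcome on its complement.

\section{Concluding remarks}\label{sec:conclusion}

Under Li's hypotheses a stratum maps into the stable set of one assignment game,
and information rents are the part of workers' payoffs that the map discards. I
close with two comments on this map.

\paragraph{A weaker condition on values.} Comonotonicity is used only to compare
the most eager types with the rest. All the proofs therefore go through if
\eqref{eq:com} is required only when $s'\in K$ and $s$ maximizes
$a_{ij}-a_{i\ell}$ on $K$, with $\calB$ enlarged accordingly. The firm may rank
the remaining types in any way.

\paragraph{Existence.} The map need not be onto. Take one uninformed firm that
values a single worker at $2$, and let the worker value the job at $0$ or $-4$.
Then $\alpha=-2$, and leaving both agents unmatched is stable in the assignment
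game. In the original market the wage $1$ blocks that outcome at the first type,
and the stratum is empty. This is why the proof of Theorem~\ref{thm:lattice}
checks stability directly. The reduction does not settle Li's question of which
information structures support a stable outcome.

\appendix
\titleformat{\section}{\centering\normalfont\normalsize\scshape}{Appendix \thesection:}{0.5em}{}
\section{Proofs}\label{app:proofs}

\subsection{Proofs for Sections~\ref{sec:model} and~\ref{sec:game}}

\begin{proof}[Proof of Lemma~\ref{lem:employed}]
With $\ell=\mu(i)$, we have $a_{ij}-u_i=a_{ij}-a_{i\ell}-p_i$. Under (a) this
function is constant. So (i) is vacuous, and a nonempty willingness set equals
$T$, which gives (ii). Under (b), part (i) is \eqref{eq:com}. Part (ii) is trivial
if $j$ is unmatched. Otherwise $D_{ij}(q)$ and $b_{\mu(j)j}$ depend on the types
of two different workers, so they are independent conditional on $\Pi_j(s)$.
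\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:offers}]
Let $x:=a_{ij}-u_i$, so that $D_{ij}(q)=\{s: x(s)>-q\}$. If $\mu(i)=j$, then
$x=-p_i$ and both bounds are equalities. Suppose that $\mu(i)\ne j$.

\emph{The pooling offer.} If $q>-\minK x$, then
$\Pi_j(s)\subseteq K\subseteq D_{ij}(q)$ for every $s\in K$. The absence of a
block at $s$ therefore reads $v_j(s)\ge B_{ij}(s)-q$. Letting $q$ decrease to
$-\minK x$ gives \eqref{eq:pool}.

\emph{The cheap offer.} Let $i$ be employed, and let $U$ be the set of maximizers
of $x$ on $K$. For all $q$ slightly above $-\maxK x$, we have $D_{ij}(q)\cap K=U$.
These offers do not block, so Lemma~\ref{lem:employed}(ii) gives, in the limit,
\[
v_j(s)\ge\E\bigl[b_{ij}\mid\Pi_j(s)\cap U\bigr]+\maxK x
\qquad\text{for all } s\in U .
\]
Let $C\subseteq K$ be a cell of $\Pi_j$ with $\E[b_{ij}\mid C]=\maxK B_{ij}$. It
suffices to find $s\in U$ at which the displayed expectation is at least
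$\E[b_{ij}\mid C]$. By Lemma~\ref{lem:employed}(i), every value of $b_{ij}$ on $U$
is at least every value of $b_{ij}$ on $K\setminus U$. If $C$ is disjoint from
$U$, any $s\in U$ will therefore do. If not, take $s\in C\cap U$: removing
$C\setminus U$ from $C$ cannot lower the mean of $b_{ij}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Payoffs are nonnegative on $K$ and zero for unmatched agents, so the same is true
of $(w,y)$. If $\mu(i)=j$, the wage cancels and $w_i+y_j=\alpha_{ij}$. Now take any
pair $(i,j)$. If $i$ is unemployed, maximizing \eqref{eq:pool} over $s$ gives
$y_j\ge\alpha_{ij}$. If $i$ is employed, evaluating $a_{ij}-u_i$ at a minimizer of
$u_i$ on $K$ shows that $\maxK(a_{ij}-u_i)\ge\minK a_{ij}-w_i$, and
\eqref{eq:cheap} gives $y_j\ge\alpha_{ij}-w_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Note that exchanging the two outcomes replaces $d$ by $-d$.

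(i) Group the agents according to $\mu$. By Proposition~\ref{prop:reduction} for
$(\mu,p)$,
\[
\sum_{i\in I}d_i-\sum_{j\in J}d_j
=\sum_{\mu(i)=j}\bigl(\hat w_i+\hat y_j-\alpha_{ij}\bigr)
+\sum_{\mu(i)=i}\hat w_i+\sum_{\mu(j)=j}\hat y_j ,
\]
where the terms on the right equal $d_i-d_j$, $d_i$ and $-d_j$, respectively. By
Proposition~\ref{prop:reduction} for $(\hat\mu,\hat p)$, each term is
nonnegative. So the left side is nonnegative, and by exchanging the outcomes it
is also nonpositive. Hence every term is zero. This proves (i) for $\mu$, and by
symmetry for $\hat\mu$.

(ii) Let $j=\mu(i)$, so that $a_{ij}=u_i-p_i$ and $B_{ij}=v_j+p_i$. Then
\eqref{eq:cheap} for $(\hat\mu,\hat p)$ reads
$\hat y_j\ge y_j+\maxK(u_i-\hat u_i)$. Thus $\hat u_i-u_i\ge d_j=d_i$ on $K$.
Exchanging the outcomes gives the reverse inequality.

(iii) By symmetry it is enough to show that $\hat v_j\ge v_j-d_j$ on $K$. If $j$
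is unmatched under $\mu$, the right side is zero by (i), and the inequality holds.
If $\mu(j)=i\in I$, the same substitution turns \eqref{eq:pool} for
$(\hat\mu,\hat p)$ into $\hat v_j\ge v_j+\minK(u_i-\hat u_i)$. This minimum is
$-d_i$: by (ii) if $i$ is employed under $\hat\mu$, and because $\hat u_i=0$ if he
is not. Finally, $d_i=d_j$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:results}}

\begin{proof}[Proof of Theorem~\ref{thm:payoff}]
Apply Lemma~\ref{lem:compare}(i). If firm $j$ is unmatched under $\mu$, then
$\maxK\hat v_j=-d_j=0$, so $\hat v_j=0$ on $K$. If worker $i$ is unmatched under
$\mu$ and $\hat\mu(i)=j$, then $\minK a_{ij}+\hat p_i=d_i=0$. In that case
$d_j=d_i=0$, so $\hat v_j=v_j$ on $K$ by Lemma~\ref{lem:compare}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
(i) Suppose that some agent is matched in just one of two outcomes in $\SB$. The
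pairs that belong to exactly one of the two matchings form a graph with degrees
at most two, in which this agent has degree one. The agent's component is
therefore a path $c=(k_0,\dots,k_L)$, and each of its endpoints is unmatched in
one of the outcomes. By Lemma~\ref{lem:compare}, $d$ vanishes along $c$, and each
interior agent $k_r$ has the same payoff $z_r$ at $t$ in both outcomes. Put
$z_0=z_L=0$. By Theorem~\ref{thm:payoff}, an endpoint firm earns zero and an
endpoint worker has the wage $-\minK a_{ij}$ on his link $\{i,j\}$. Since the wage
cancels on each link, $\sigma_r=z_{r-1}+z_r$ for every $r$. The sum $F_c(b)$
telescopes to zero, so $b\in\calH$.

(ii) The function $F_c$ is affine, and $0\in\calB$. Let $\{i,j\}$ be the first
link of $c$. Adding a constant $\lambda$ to $b_{ij}$ at every type preserves
\eqref{eq:com} and raises $F_c$ by $\lambda$. So $F_c$ is not constant on $\calB$,
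and $H_c$ is a hyperplane that meets the span of $\calB$ in at most a proper
affine subspace. There are finitely many paths, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
(i) Every worker is employed in both outcomes or in neither. By
Lemma~\ref{lem:compare}, $\hat u_i=u_i+d_i$ and $\hat v_j=v_j-d_j$ on $K$ for all
agents, and both matchings map $P:=\{k: d_k>0\}$ to itself. Let $O^\vee$ be the
outcome that agrees with $(\hat\mu,\hat p)$ on $P$ and with $(\mu,p)$ elsewhere,
and let $O^\wedge$ be the opposite combination. At every profile in $K$ they have
the payoffs required of a join and of a meet, and these payoffs are nonnegative.

Suppose that $(i,j)$ blocks $O^\vee$ or $O^\wedge$ at $s\in K$ with the wage $q$.
Let $O_i$ and $O_j$ be the original outcomes from which $i$ and $j$ take their
partners and wages. If $i$ is unemployed, either outcome serves as $O_i$, and I
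choose $O_i=O_j$. Blocking depends only on the partners and wages of $i$ and $j$.
So if $O_i=O_j$, that outcome is blocked, a contradiction.

Otherwise $i$ is employed, and exactly one of $i$ and $j$ lies in $P$, so they are
partners in none of the four outcomes. By Lemma~\ref{lem:employed}(ii), the right
side of \eqref{eq:block} is in each of them simply firm $j$'s payoff at $s$.
\begin{itemize}
\item If $O^\wedge$ is blocked, the wage $q$ also blocks $O_i$. The willingness
set there is the same, and the firm's payoff is no higher.
\item If $O^\vee$ is blocked, the wage $q-|d_i|$ blocks $O_j$. The worker's payoff
there is lower by $|d_i|$ throughout $K$, so this weakly lower wage attracts the
same profiles in $K$. The firm's payoff is the same.
\end{itemize}
Both cases are impossible, so $O^\vee$ and $O^\wedge$ belong to $\SB$.

(ii) Part (i) gives the lattice property. Fix a matching $\mu$, and write each
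offer as $q=p_i+r$ if worker $i$ is employed and as $q=r$ if he is not. For fixed
$r$ the willingness set does not depend on $p$, so the negation of
\eqref{eq:block} is a weak linear inequality in $p$. The nonnegativity of payoffs
has the same form. Hence $\{p:(\mu,p)\in\SB\}$ is closed. It is bounded because
$-a_{ij}(t)\le p_i\le B_{ij}(t)$ when $\mu(i)=j$. There are finitely many
matchings, so
\[
\sum_{i\in I}u_i(t)-\sum_{j\in J}v_j(t)
\]
attains a maximum and a minimum on a nonempty stratum. Joining a maximizer with
any other outcome weakly raises every $u_i(t)$ and weakly lowers every $v_j(t)$.
By maximality it changes none of them, so the maximizer is worker-optimal. The
same argument with meets shows that a minimizer is firm-optimal.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Chen and Hu(2024)]{chenhu2024}
Chen, Y.-C. and G. Hu (2024). Bayesian stable states. \emph{Games and Economic
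Behavior} 145, 102--116.

\bibitem[Demange and Gale(1985)]{dg1985}
Demange, G. and D. Gale (1985). The strategy structure of two-sided matching
markets. \emph{Econometrica} 53, 873--888.

\bibitem[Hu(2026)]{hu2026}
Hu (2026). Paper on the Lone Wolf and lattice properties in Bayesian matching
without transfers, cited here as described in Li (2026).

\bibitem[Li(2026)]{li2026}
Li, X. (2026). Lone wolves and lattices in Bayesian matching with transfers.
arXiv:2611.34524.

\bibitem[Liu(2020)]{liu2020}
Liu, Q. (2020). Stability and Bayesian consistency in two-sided markets.
\emph{American Economic Review} 110, 2625--2666.

\bibitem[Liu et~al.(2014)]{lmps2014}
Liu, Q., G. J. Mailath, A. Postlewaite and L. Samuelson (2014). Stable matching
with incomplete information. \emph{Econometrica} 82, 541--587.

\bibitem[Peralta(2025)]{peralta2025}
Peralta, E. (2025). Lone wolves just got lonelier. \emph{Games and Economic
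Behavior}, 55--61. doi:10.1016/j.geb.2025.03.010.

\bibitem[Roth and Sotomayor(1990)]{rs1990}
Roth, A. E. and M. Sotomayor (1990). \emph{Two-Sided Matching: A Study in
Game-Theoretic Modeling and Analysis}. Cambridge University Press.

\bibitem[Shapley and Shubik(1971)]{ss1971}
Shapley, L. S. and M. Shubik (1971). The assignment game I: The core.
\emph{International Journal of Game Theory} 1, 111--130.

\end{thebibliography}

\end{document}
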